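\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,mathtools,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\BB}{\mathcal R^{\mathrm{BB}}}
\newcommand{\NI}{\mathcal R^{\mathrm{NI}}}
\newcommand{\loss}[1]{\|#1\|_{\cH}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Sharp Limits of Interaction in Locally Private Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

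\begin{abstract}
We determine the largest improvement that interaction can make to the minimax exponent of distribution estimation under pure local differential privacy. The loss is an arbitrary integral probability metric, the model is an arbitrary convex class of densities bounded in $L^2$, and $N=n\varepsilon^2$. If a public blackboard protocol attains the rate $N^{-a}$, then a noninteractive linear release attains $N^{-(3a-1)}$ up to a logarithm. This relation is sharp throughout $1/3\le a\le1/2$. In particular, there is a problem for which two rounds attain $N^{-1/3}$ while no noninteractive protocol attains any polynomial rate. We also find the sharp relation for classes bounded in $L^p$, $1<p<2$. These results come from a finite-sample inequality with a universal constant. It shows that whenever the minimax rate is $N^{-1/2}$ times a power of $\log N$, interaction gains at most a constant factor, and one Gaussian design problem gives the rate. Solving this problem yields the sharp logarithms for every critical Besov query class $B^d_{v,q}$ and for multivariate CDFs in Kolmogorov distance. All bounds are uniform in $0<\varepsilon\le1$.
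\end{abstract}

\section{Introduction}

A statistician who collects locally private reports from $n$ users can fix every question in advance, or can choose questions from earlier answers and return to the same users. The first option is much easier to deploy, so it matters how much accuracy it gives up. For critical Besov losses over Sobolev balls, \citet{LCH} recently showed that it gives up only a constant factor: one noninteractive release attains the exact power of the logarithm available to public blackboard protocols. In other problems interaction brings polynomial or exponential savings \citep{DF19,ACST22}. We prove a single inequality that limits these savings for every integral probability metric (IPM), and show that its exponent is optimal.

Write $\NI(N)$ and $\BB(N)$ for the noninteractive and blackboard minimax risks at effective sample size $N=n\varepsilon^2$. For a convex class of densities with $L^2$ norm at most $B$, we establish
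\[
\sqrt N\,\NI(N)\le C\sqrt{N_*}\,\BB(N_*),
\qquad N_*\asymp B^4N^3\log(2BN).
\]
The constant $C$ is universal. Neither the dimension, the sample space, nor the number of queries enters. Consequently, a blackboard rate $N^{-1/2}(\log N)^b$ is always attainable without interaction, and a blackboard exponent $a$ guarantees the noninteractive exponent $3a-1$. Two-round examples attain this trade-off. The cube-root rate is therefore an exact threshold: every exponent above $1/3$ forces a polynomial noninteractive rate, and the exponent $1/3$ does not.

Both risks are compared with a Gaussian problem on $s$ directions in the model. Convexity places a cube of side about $1/s$ along any such directions inside the class. On this cube, a blackboard protocol of effective size about $s^2N$ cannot beat the rescaled Gaussian risk at size $N$, whatever the norm. In the other direction, a linear release that works on $s\asymp B^2N$ directions sampled from a prior also works on a fresh draw. The product $s^2N$ accounts for the third power. Table~\ref{tab:prior} compares the scope of this result with earlier work.

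\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Queries & Model & Protocols in the lower bound\\
\midrule
\citet{RS20} & one linear functional & convex classes & sequential\\
\citet{ENU20} & finite workloads & all distributions & noninteractive\\
\citet{LCH} & unit ball of $B^d_{2,q}$ & Sobolev balls & blackboard\\
\textbf{This work} & arbitrary & convex, $L^p$-bounded & blackboard\\
\bottomrule
\end{tabular}
\caption{Settings in which noninteractive releases are compared with minimax lower bounds.}
\label{tab:prior}
\end{table}

For one linear functional on a convex class, \citet{RS20} show that noninteractive protocols attain the sequential rate. \citet{ENU20} characterize noninteractive query release by an approximate factorization norm, up to logarithms of the accuracy and the number of queries. \citet{NT24} treat unbiased mechanisms in $\ell_p$ norms. Our releases are factorization mechanisms of the same kind. General bounds under sequential interaction are given by \citet{BBNS19} for mean squared workload error and by \citet{CR25} through decision-estimation coefficients. Gains from interaction are known for sparse means \citep{ACST22} and for the quadratic functional \citep{BRS23}. The closest result in spirit is that of \citet{KNU26}, who bound the gain from adaption and randomization for linear problems on convex sets. Their algorithms use a limited number of exact measurements, whereas ours face noise and a shared privacy budget.

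The lower bound builds on the blackboard information argument of \citet{BCO20}, in the form given by \citet{LCH}. To handle every norm, we replace the coordinatewise van Trees inequality by a variant of the majorizing measure lower bound of \citet{PZ26}, whose argument draws on \citet{Zadik26}.

Section~\ref{sec:model} sets up the model and the Gaussian benchmark, and Section~\ref{sec:theory} states the main results. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of the comparison, and Section~\ref{sec:sharp} proves sharpness. Section~\ref{sec:applications} computes critical rates. The appendices contain the remaining proofs.

\section{Statistical model and Gaussian benchmark}
\label{sec:model}

Let $(\mathcal X,\mu)$ be a standard Borel probability space. User $i$ holds $X_i$, and the observations are independent with a common $\mu$-density $f$.

We use the protocol class of \citet{LCH}. A \emph{blackboard protocol} consists of a bounded number of public messages in standard Borel spaces. The public history, which includes a seed independent of the data, determines the next speaker. Each message is drawn from a kernel depending only on this history and the speaker's observation. A user may speak any number of times. Changing one observation must change the probability of any transcript event by a factor of at most $e^\varepsilon$. A protocol is \emph{noninteractive} if each user sends one message through an $\varepsilon$-private kernel chosen from the seed alone.

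Fix $1<p\le\infty$, let $p'$ be its conjugate index, and put
\[
r=\max\{2,p'\}.
\]
Let $\cP$ be a nonempty convex set of densities, closed in $L^1(\mu)$, with $\|f\|_p\le B$ for all $f\in\cP$. A query class $\cH\subset L^r(\mu)$ defines the loss
\[
\loss{u}=\sup_{h\in\cH}\Big|\int hu\,d\mu\Big|,
\]
which extends in the usual way to signed measures. We assume that $\cP$ is totally bounded for this loss. Without that assumption no protocol is uniformly consistent, by the packing argument for pure privacy. We call $(\cP,\cH)$ an \emph{$L^p$ problem}. When $p>2$ it is also an $L^2$ problem with the same $B$ and $r$.

For $0<\varepsilon\le1$ and real $N\ge1$, take $n=\lfloor N/\varepsilon^2\rfloor$, so that $N/2\le n\varepsilon^2\le N$. Define
\[
\BB(N)=\inf\sup_{f\in\cP}\E_f\loss{\widehat f-f},
\]
with the infimum over blackboard protocols and signed-measure estimates. Define $\NI(N)$ in the same way using noninteractive protocols. Rounding to a finite net makes any estimate $\cP$-valued, at the cost of a factor two and an arbitrarily small additive term.

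Throughout, $g$ is a standard Gaussian vector of the appropriate dimension and $|\cdot|$ is the Euclidean norm. In Sections~\ref{sec:theory}--\ref{sec:sharp}, the constants $c,C,C'$ are universal. Constants in $\lesssim$ and $\asymp$ may depend on the problem, but not on $N$ or $\varepsilon$. These two symbols refer to sufficiently large $N$.

A \emph{design} is a measurable map $t:\mathcal X\to\R^m$, for some finite $m$, with $|t(x)|\le1$ everywhere. Write $Tu=\int tu\,d\mu$. We identify a tuple $U=(u_1,\ldots,u_s)$ with the map $c\mapsto\sum_ic_iu_i$, and set
\begin{equation}
M=\big(\langle Tu_i,Tu_j\rangle\big)_{i,j\le s},
\qquad
\gamma_N(U,t)=\E\loss{U(I+NM)^{-1/2}g}.
\label{eq:gamma}
\end{equation}
This is the Bayes risk for estimating $U\theta$ when $\theta$ is standard Gaussian and $TU\theta$ is observed in Gaussian noise of covariance $I/N$. The benchmark is its value for the hardest directions and the best design:
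\[
G(s,N)=\sup_{u_1,\ldots,u_s\in\cP-\cP}\ \inf_t\ \gamma_N(U,t).
\]
Appending zero directions shows that $G$ is nondecreasing in $s$.

\section{Sharp comparison of minimax rates}
\label{sec:theory}

The main theorem places the benchmark between the two private risks.

\begin{theorem}[Universal comparison]
\label{thm:main}
For every $L^p$ problem and every $N\ge1$, let $s_N=2\lceil(B\sqrt N)^r\rceil$. For every $N_*\ge Ns_N^2\log s_N$,
\begin{equation}
\sqrt N\,\NI(N)\le C\sqrt N\,G(s_N,N)\le C'\sqrt{N_*}\,\BB(N_*).
\label{eq:main}
\end{equation}
The noninteractive bound uses one private bit per user and a linear decoder.
\end{theorem}

The two inequalities are Propositions~\ref{prop:upper} and~\ref{prop:lower}. To state their consequences, assume that the loss does not vanish on $\cP-\cP$, and define
\[
a_{\mathrm{BB}}=\liminf_{N\to\infty}\frac{-\log\BB(N)}{\log N},
\qquad
a_{\mathrm{NI}}=\liminf_{N\to\infty}\frac{-\log\NI(N)}{\log N}.
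\]
Since $G(s_1,1)>0$, equation~\eqref{eq:main} gives $0\le a_{\mathrm{NI}}\le a_{\mathrm{BB}}\le1/2$.

\begin{corollary}[Polynomial and critical rates]
\label{cor:rates}
Every such $L^p$ problem has the following properties.
\begin{enumerate}
\item[(i)] The exponents satisfy
\begin{equation}
\tfrac12-a_{\mathrm{NI}}\le(1+r)\big(\tfrac12-a_{\mathrm{BB}}\big).
\label{eq:exponents}
\end{equation}
\item[(ii)] Let $L$ be positive and nondecreasing, with $L(N^2)\lesssim L(N)$. If one of $\BB(N)$, $\NI(N)$, and $G(s_N,N)$ is $\lesssim L(N)/\sqrt N$, then all three are. The same holds with $\gtrsim$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $N_*=N^{1+r+\delta}$ in \eqref{eq:main} and let $\delta\downarrow0$. For (ii), combine $\BB(N)\le\NI(N)\le CG(s_N,N)$ with the second inequality in \eqref{eq:main} at $N_*=N^{r+2}$.
\end{proof}

Part (ii) covers $L(N)=(\log N)^b$ for every $b\ge0$. At $b=0$ it characterizes the problems with a parametric private rate: under either protocol class, they are those for which $\sqrt N\,G(s_N,N)$ is bounded.

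\begin{theorem}[Sharpness]
\label{thm:sharp}
Fix $1<p\le\infty$ and $0\le a'\le1/2$, and define $a$ by $\frac12-a'=(1+r)(\frac12-a)$. There is an $L^p$ problem with $B=2$ and uniformly bounded queries for which
\[
\BB(N)\lesssim N^{-a},
\qquad
\NI(N)\gtrsim N^{-a'}(\log N)^{-10}.
\]
The upper bound uses two rounds and at most one bit from each user. For $p\ge2$, all densities lie between $1/2$ and $3/2$.
\end{theorem}

For these problems, \eqref{eq:exponents} forces $(a_{\mathrm{BB}},a_{\mathrm{NI}})=(a,a')$, so it holds with equality. Table~\ref{tab:rates} records the resulting thresholds. The threshold tends to $1/2$ as $p\downarrow1$, so an integrability assumption is needed for any fixed polynomial comparison.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Density bound & Guaranteed $a_{\mathrm{NI}}$ when $a_{\mathrm{BB}}=a$ & Positive exactly when\\
\midrule
$2\le p\le\infty$ & $(3a-1)_+$ & $a>1/3$\\
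$1<p<2$ & $\big((1+p')a-p'/2\big)_+$ & $a>p/(4p-2)$\\
\bottomrule
\end{tabular}
\caption{The sharp guarantees from Corollary~\ref{cor:rates} and Theorem~\ref{thm:sharp}.}
\label{tab:rates}
\end{table}

\section{A noninteractive release from sampled directions}
\label{sec:upper}

We implement a design by spherical randomization \citep{DJW18}, in the one-bit form used by \citet{LCH}. User $i$ receives an independent public direction $\omega_i$, uniform on the unit sphere of $\R^m$, and returns a sign $b_i$ with conditional mean
\[
\tanh(\varepsilon/2)\,|t(X_i)|\sign\langle\omega_i,t(X_i)\rangle.
\]
This kernel is $\varepsilon$-private. With $c_m=\E|\omega_{11}|\asymp m^{-1/2}$, let $Y$ be the average of the vectors $b_i\omega_i/(c_m\tanh(\varepsilon/2))$. Rotation invariance gives $\E_fY=Tf$. Since $|b_i|=1$, the spherical moment bound and independence give $\|\langle x,Y-Tf\rangle\|_{\psi_2}\le C|x|/\sqrt{n\varepsilon^2}$.

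Talagrand's comparison theorem states that a centered vector $\zeta$ with $\|\langle x,\zeta\rangle\|_{\psi_2}\le|x|$ for all $x$ satisfies $\E\|\zeta\|\le C\E\|g\|$ for every seminorm \citep[Corollary~8.6.3]{Ver18}. Hence, for every seminorm on $\R^m$,
\begin{equation}
\E_f\|Y-Tf\|\le C(n\varepsilon^2)^{-1/2}\,\E\|g\|.
\label{eq:release}
\end{equation}

We decode with the Gaussian posterior mean. Given $U$ and $t$, put
\[
\Sigma=(I+NM)^{-1},\qquad D=NU\Sigma(TU)^*,\qquad A=DT.
\]
If $\gamma_N(U,t)\le\gamma$, then for every integrable $z$ and every coefficient vector $c$,
\begin{equation}
\E\loss{Dg}\le\sqrt N\gamma,\qquad
\loss{Az}\le2\gamma\sqrt N\,|Tz|,\qquad
\loss{(I-A)Uc}\le2\gamma|c|.
\label{eq:ridge}
\end{equation}
Indeed, testing one query at a time gives $\loss{U\Sigma^{1/2}x}\le\sqrt{\pi/2}\,\gamma|x|$. We have $D=\sqrt N\,U\Sigma^{1/2}O$, where $O=\sqrt N\Sigma^{1/2}(TU)^*$ satisfies $OO^*\preceq I$. This proves the first two bounds, since decreasing a Gaussian covariance decreases every expected seminorm. The third follows from $(I-A)U=U\Sigma$ and $\Sigma\preceq I$.

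These inequalities control the bias only along $U$. The next lemma relates a fresh direction to sampled ones, simultaneously for all designs. It is proved in Appendix~\ref{app:upper}.

\begin{lemma}
\label{lem:sample}
Let $1<p\le2$, and let $u_1,\ldots,u_k,u_1',\ldots,u_k'$ be independent copies of a random function with $\|u\|_p\le2B$. Write $U=(u_1,\ldots,u_k)$. There are random vectors $c_j\in\R^k$ with $|c_j|\le1/2$ such that
\[
\E\sup_t\frac1k\sum_{j=1}^k|T(u_j'-Uc_j)|\le14Bk^{-1/r}.
\]
\end{lemma}

\begin{proposition}
\label{prop:upper}
If $k\ge(B\sqrt N)^r$ is an integer, then $\NI(N)\le CG(2k,N)$.
\end{proposition}

\begin{proof}
We may assume $p\le2$. Fix $\gamma>G(2k,N)$ and a prior on $\cP$. Its mean $\bar f$ belongs to $\cP$. Draw $2k$ independent copies of $u=f-\bar f$, labeled as in Lemma~\ref{lem:sample}. Choose a design $t$, depending only on $U$, with $\gamma_N(U,t)\le\gamma$. Choose a second design $t'$ with the same property for the whole $2k$-tuple. Let $A$ and $A'$ be the corresponding operators. The second is used only in the analysis.

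Put $z_j=u_j'-Uc_j$. Then
\[
(I-A)u_j'=(I-A)Uc_j+(I-A')z_j+A'z_j-Az_j.
\]
The function $z_j$ is a combination of the $2k$ directions with coefficient norm at most $3/2$. Applying \eqref{eq:ridge} to both operators gives
\[
\loss{(I-A)u_j'}\le4\gamma+2\gamma\sqrt N\big(|T'z_j|+|Tz_j|\big).
\]
Average over $j$ and use Lemma~\ref{lem:sample} with $Bk^{-1/r}\le N^{-1/2}$. Each $u_j'$ is independent of $A$, so a fresh draw satisfies $\E\loss{(I-A)u}\le60\gamma$. Fix a tuple $U$ for which this bound holds.

Release the design $t$ and output $\widehat f=\bar f+D(Y-T\bar f)$. Its error is
\[
\widehat f-f=D(Y-Tf)-(I-A)u.
\]
By \eqref{eq:release} and \eqref{eq:ridge}, its Bayes risk is at most $C\gamma$. The prior was arbitrary. By the minimax theorem, a finite mixture of such procedures has risk at most $(C+1)\gamma$ throughout $\cP$. The public seed selects the component. Appendix~\ref{app:upper} verifies the compactness and measurability used here.
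\end{proof}

\section{Interaction cannot beat the Gaussian benchmark}
\label{sec:lower}

The lower bound extracts a design from the protocol itself. It uses two lemmas, proved in Appendix~\ref{app:lower}. The first bounds the divergence from $f$ to every other density by one quadratic form. Write $Q_f$ for the law of the transcript $Z$.

\begin{lemma}
\label{lem:kl}
For every blackboard protocol there are functions $\tau_i^f(z,x)$, jointly measurable and bounded in absolute value by $7\varepsilon$, such that all densities $f,f'$ satisfy
\[
\KL(Q_f\|Q_{f'})\le e^2\sum_{i=1}^n\E_f\Big(\int\tau_i^f(Z,x)(f'-f)(x)\,d\mu(x)\Big)^2.
\]
\end{lemma}

The second says that an error vector whose translates are hard to distinguish is at least Gaussian in size. In divergences, we identify a random vector with its law.

\begin{lemma}
\label{lem:gaussian}
Let $\eta_0=1/400$. Suppose that a random vector $\xi$ and a probability measure $\pi$ on $\R^s$ satisfy
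\[
\KL(y+\xi\,\|\,\pi)\le\eta_0+|y|^2\qquad\text{for all }y\in\R^s.
\]
Then $\E\|g\|\le112\,\E\|\xi\|$ for every seminorm.
\end{lemma}

When $\xi$ is centered, $\pi$ is its law, and $\eta_0$ is replaced by zero, this is the theorem of \citet{PZ26}, up to the constant. We need the slack because our prior has bounded support.

\begin{proposition}
\label{prop:lower}
If $s\ge2$, $N\ge1$, and $N_*\ge Ns^2\log s$, then $\sqrt N\,G(s,N)\le C\sqrt{N_*}\,\BB(N_*)$.
\end{proposition}

\begin{proof}
Fix $u_i=f_i-f_i'$ with $f_i,f_i'\in\cP$, and a protocol of effective size $N_*$ with maximal risk $\rho$. For a large universal $C_1$, put
\[
L=C_1\sqrt{\log s},\qquad
\sigma=\frac1{4C_1}\sqrt{\frac N{N_*}},\qquad
f_\theta=\frac1{2s}\sum_{i=1}^s(f_i+f_i')+\sigma U\theta.
\]
Since $2L\sigma\le1/(2s)$, convexity gives $f_\theta\in\cP$ whenever $|\theta|_\infty\le2L$.

Let $\theta$ be standard Gaussian conditioned on $|\theta|_\infty\le L$. For large $C_1$, the conditioning event has probability at least $e^{-\eta_0/2}$. Draw $Z\sim Q_{f_\theta}$. Rounding the estimate to a finite net of this submodel gives $\widehat\theta(Z)$ such that $\xi=\theta-\widehat\theta(Z)$ satisfies
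\begin{equation}
\sigma\E\loss{U\xi}\le2\rho+\delta,
\label{eq:round}
\end{equation}
where $\delta>0$ is arbitrary.

\emph{The design.} The map $x\mapsto(\tau_i^{f_\theta}(Z,x))_{i\le n}/(7\varepsilon\sqrt n)$ takes values in the unit ball of the Hilbert space of square-integrable $\R^n$-valued functions of $(\theta,Z)$. Project it onto the span of its integrals against $u_1,\ldots,u_s$. This gives a design $t$ with the same Gram matrix $M$. Since $49e^2\le400$ and $n\varepsilon^2\sigma^2\le N$, Lemma~\ref{lem:kl} yields
\begin{equation}
\E_\theta\KL(Q_{f_\theta}\|Q_{f_{\theta+y}})\le400N\,y^\top My,
\qquad |y|_\infty\le L.
\label{eq:quadratic}
\end{equation}
Put $\Lambda=400(I+NM)$ and $|y|_\Lambda^2=y^\top\Lambda y$.

\emph{Small shifts.} Let $\widetilde\theta$ be standard Gaussian conditioned on $|\widetilde\theta|_\infty\le2L$, let $\widetilde Z\sim Q_{f_{\widetilde\theta}}$, and let $\pi_0$ be the law of $\widetilde\theta-\widehat\theta(\widetilde Z)$. For $|y|_\infty\le L$, the Gaussian densities and $\E\theta=0$ give $\KL(\theta+y\|\widetilde\theta)\le\eta_0/2+|y|^2/2$. Apply the chain rule to $(\theta+y,Z)$ and $(\widetilde\theta,\widetilde Z)$, followed by \eqref{eq:quadratic} and data processing:
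\begin{equation}
\KL(y+\xi\,\|\,\pi_0)\le\eta_0/2+|y|_\Lambda^2,
\qquad |y|_\infty\le L.
\label{eq:small}
\end{equation}

\emph{Arbitrary shifts.} Let $b_i$ be column $i$ of $\Lambda^{-1}$. Then $y^\top\Lambda b_i=y_i$ and $|b_i|_\Lambda\le1$. Whenever $|y_i|>L$, subtracting $L\sign(y_i)b_i$ decreases $|y|_\Lambda^2$ by at least $L^2$. Iterating, we write any $y$ as $y^{(0)}+y^{(1)}$, where $y^{(1)}$ is a sum of $m$ vectors of the form $\pm Lb_i$ and
\[
|y^{(0)}|_\infty\le L,\qquad |y^{(0)}|_\Lambda^2+mL^2\le|y|_\Lambda^2.
\]
Let $\kappa=1-e^{-\eta_0/2}$. Form a random sum of independent uniform choices among the $2s$ vectors $\pm Lb_i$, taking $m$ terms with probability $(1-\kappa)\kappa^m$. Let $\pi$ be the convolution of its law with $\pi_0$. Then $\pi$ dominates $(1-\kappa)(\kappa/2s)^m$ times the translate of $\pi_0$ by $y^{(1)}$. For large $C_1$ we have $\log(2s/\kappa)\le L^2$, so \eqref{eq:small} gives
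\[
\KL(y+\xi\,\|\,\pi)\le\eta_0+mL^2+|y^{(0)}|_\Lambda^2\le\eta_0+|y|_\Lambda^2.
\]

Apply Lemma~\ref{lem:gaussian} to $\Lambda^{1/2}\xi$ and the seminorm $x\mapsto\loss{U\Lambda^{-1/2}x}$. Together with \eqref{eq:round}, it gives $\gamma_N(U,t)\le C(2\rho+\delta)/\sigma$. Since $\delta$, the directions, and the protocol were arbitrary, the proposition follows.
\end{proof}

\section{Two rounds attain the largest possible gain}
\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. The unknowns are coefficients $\theta_j$ of orthogonal functions, together with probability weights $w_j\ge|\theta_j|$. Hashed sums of the weights are visible in the density. Because nonnegative weights cannot cancel, a first round can locate all potentially large coefficients by the count-min rule of \citet{CM05}. A second round estimates only those coefficients.

\subsection{The density class}

For each $k\ge1$ we build a block with $K=2^k$ indices. For every level $0\le\ell\le k$, fix $k+2$ maps $\varphi:[K]\to[b]$, where $b=2^{\ell+4}$, with the following property:
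\begin{equation}
\text{every nonempty }S\subset[K]\text{ with }|S|\le2^\ell\text{ has }|\varphi(S)|>|S|/2\text{ for one of these maps.}
\label{eq:hash}
\end{equation}
Such maps exist. A uniformly random map fails on a set of size $j$ only if at least $j/2$ elements collide with earlier ones. This has probability at most $2^j16^{-j/2}=2^{-j}$. The union bound for independent maps is $\sum_{j\ge1}K^j2^{-j(k+2)}<1$.

For each $b$, choose functions $e_c,e_c^*$ on $[0,1]$, $c\in[b]$. If $p<2$, let $e_c^*$ be the indicator of the $c$th of $b$ equal intervals, and put $e_c=b^{1/p}e_c^*$. If $p\ge2$, let the $e_c$ be distinct nonconstant Walsh functions, and put $e_c^*=b^{-1/2}e_c$. In both cases,
\begin{equation}
\|e_c\|_p=1,\qquad \|e_c\|_2^2=b^{1-2/r},\qquad
\sum_c(e_c^*)^2=1,\qquad \int e_c^*e_{c'}=b^{-1/r}\mathbf 1_{c=c'},
\label{eq:dual}
\end{equation}
and $\bar e=\int e_c\in[0,1]$ does not depend on $c$. Let $\chi_1,\chi_2,\ldots$ be the nonconstant Walsh functions.

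The space $\mathcal X$ is a disjoint union of unit squares, one for each block, level, and map. Each square of block $k$ carries uniform measure of mass $\mu_k=c_0k^{-4}$, where $c_0$ normalizes the total mass. Each block has its own probability vector $w$ on $[K]$ and its own coefficients with $|\theta_j|\le w_j$. On the square of $\varphi$, set
\[
f(x,y)=1+\frac14\Big(\sum_{j=1}^Ke_{\varphi(j)}(x)\big(w_j+\theta_j\chi_j(y)\big)-\bar e\Big).
\]
This function has mean one on each square, is at least $1/2$, and has $\|f\|_p\le2$. For $p\ge2$ it is at most $3/2$. The resulting class $\cP$ is convex and compact in $L^1$.

Let $\alpha_k=k^{-10}K^{-2a'/r}$. For each $k$, fix a square of level zero, with map $\varphi$. For $j\in[K]$, take the query equal to $4\cdot16^{1/r}\alpha_k\mu_k^{-1}e^*_{\varphi(j)}(x)\chi_j(y)$ on this square and zero elsewhere. These queries are uniformly bounded, and their expectations are $\alpha_k\theta_j$. Thus
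\[
\loss{f-f'}=\sup_{k\ge1}\alpha_k|\theta^{(k)}-\theta'^{(k)}|_\infty,
\]
and $\cP$ is totally bounded because $\alpha_k\to0$.

\subsection{The two-round protocol}

In block $k$, use the least level $\ell$ with $2^{\ell(1+1/r)}\ge\sqrt N$, or $\ell=k$ if there is none. We release at most $2k+3$ designs for this block. Each is supported on one square and uses $\lfloor cnk^{-4}\rfloor$ fresh users. For small $c$, at most $n$ users are needed in total. Each design has dimension at most $16K$, so \eqref{eq:release} bounds its expected maximal coordinate error by $Ck^{5/2}N^{-1/2}$. If it receives no users, the estimate zero obeys the same bound.

In the first round, release $(e_c^*(x))_{c\le b}$ on each square of level $\ell$. By \eqref{eq:dual}, coordinate $c$ has mean equal to a known constant plus $\mu_kb^{-1/r}/4$ times the cell weight $w(\varphi^{-1}(c))$. Let $\widehat w_j$ be the smallest estimated weight among the cells containing $j$. Let $S$ consist of $2^\ell$ indices with the largest values of $\widehat w_j$.

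Repeated use of \eqref{eq:hash} partitions $S$ into at most $\ell+1$ groups, each mapped injectively by some $\varphi$. In the second round, release $(e^*_{\varphi(j)}(x)\chi_j(y))_j$ for each group, on the square of its map. Injectivity makes this a design, and its coordinates have means $\mu_kb^{-1/r}\theta_j/4$. This gives estimates $\widehat\theta_j$ on $S$. Put $\widehat\theta_j=0$ elsewhere.

Let $\zeta$ be the largest error among the estimated cell weights and the estimated coefficients on $S$. The preceding bounds give
\[
\E\zeta\le Ck^82^{\ell/r}N^{-1/2}.
\]
Some map sends $S$ to more than $2^{\ell-1}$ cells, one of which has weight at most $2^{1-\ell}$. Hence $\min_{j\in S}\widehat w_j\le2^{1-\ell}+\zeta$. Also $w_j\le\widehat w_j+\zeta$ for every $j$. Every $j\notin S$ therefore has $|\theta_j|\le2^{1-\ell}+2\zeta$. Such indices exist only when $\ell<k$, and then $2^{-\ell}\le2^{\ell/r}N^{-1/2}$. It follows that
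\[
\alpha_k\E|\widehat\theta^{(k)}-\theta^{(k)}|_\infty
\le Ck^{-2}\,2^{\ell(1-2a')/r}N^{-1/2}\le C'k^{-2}N^{-a}.
\]
Summing over $k$ proves the upper bound.

\subsection{The noninteractive lower bound}

Fix all blocks except block $k$. Let $f_{j,\pm}$ correspond to $w_j=1$ and $\theta_j=\pm1$. The differences $\Delta_j=f_{j,+}-f_{j,-}$ have loss $2\alpha_k$. They are orthogonal in $L^2(\mu)$, have mean zero, and satisfy $\|\Delta_j\|_2^2\le CK^{1-2/r}$.

Condition on the seed of a noninteractive protocol. The kernel of user $i$ has a density $q_i(z,x)\in[e^{-\varepsilon},e^\varepsilon]$ with respect to its output law $\nu_i$ under $\mu$. Bounding each divergence by the $\chi^2$ divergence and applying Bessel's inequality gives
\[
\frac1K\sum_{j=1}^K\KL(Q_{f_{j,+}}\|Q_{f_{j,-}})
\le\frac eK\sum_{i=1}^n\int\sum_{j=1}^K\langle q_i(z,\cdot)-1,\Delta_j\rangle^2\,d\nu_i(z)
\le CNK^{-2/r}.
\]
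Average over the seed, and take the least $k$ for which the last expression is at most $1/2$. For some $j$, Pinsker's inequality bounds the total variation between the two transcript laws by $1/2$. The two-point bound gives risk at least $\alpha_k/2\gtrsim N^{-a'}(\log N)^{-10}$. This completes the proof of Theorem~\ref{thm:sharp}.

\section{Critical Besov losses and multivariate CDFs}
\label{sec:applications}

For translation-invariant losses, the design problem reduces to dividing one budget among Fourier frequencies. Let $\mathcal X=\T^d$ with Lebesgue measure. As in \citet{LCH}, let $\cP=\mathcal F_\beta(R)$ consist of the densities with
\[
\sum_{k\in\mathbb Z^d}(1+4\pi^2|k|^2)^\beta\Big|\int f(x)e^{-2\pi ik\cdot x}\,dx\Big|^2\le R^2,
\]
for fixed $\beta\ge0$ and $R>1$.

For each pair $\{k,-k\}$ of nonzero frequencies, let $\psi_k,\psi_{-k}$ be the corresponding $L^2$-normalized cosine and sine. An \emph{allocation} on $\mathcal K_J=\{k:0<|k|_\infty\le J\}$ is a family $\lambda_k=\lambda_{-k}>0$ with $\sum_k\lambda_k\le1$. Define
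\[
X_\lambda=\sum_{k\in\mathcal K_J}\lambda_k^{-1/2}g_k\psi_k,
\qquad
\Gamma(J)=\inf_\lambda\E\loss{X_\lambda}.
\]
Write $S_J$ for the Fourier projection onto $|k|_\infty\le J$.

\begin{proposition}
\label{prop:fourier}
For every translation-invariant loss as in Section~\ref{sec:model}, all $J\ge1$, and all sufficiently large $N$,
\[
c\,\Gamma\big(\lfloor N^{1/(2\beta+4d)}\rfloor\big)\le\sqrt N\,\BB(N)\le\sqrt N\,\NI(N)
\le C\,\Gamma(J)+\sqrt N\sup_{f\in\cP}\loss{f-S_Jf}.
\]
\end{proposition}

\begin{proof}
For the upper bound, release the design $(\sqrt{\lambda_k}\psi_k)_k$, divide coordinate $k$ by $\sqrt{\lambda_k}$, and apply \eqref{eq:release}.

For the lower bound, take $J=\lfloor N^{1/(2\beta+4d)}\rfloor$ and $s=|\mathcal K_J|$. Choose $\alpha\asymp J^{-\beta}$ so that $1+\alpha\psi_k\in\cP$ for all $k\in\mathcal K_J$. Put $u_k=\alpha\psi_k$ and $N_0=s/\alpha^2$. For any design, the Gaussian function $X=U(I+N_0M)^{-1/2}g$ has precision matrix
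\[
\Lambda=\alpha^{-2}I+N_0\big(\langle T\psi_k,T\psi_l\rangle\big)_{k,l}
\]
in the basis $(\psi_k)$. Its trace is at most $2N_0$ by Bessel's inequality.

Let $\xi$ be a uniformly random translate of $X$, and let $\bar\Lambda$ be the average of the conjugates of $\Lambda$ by translations. Joint convexity gives $\KL(y+\xi\|\xi)\le y^\top\bar\Lambda y/2$. The symmetric matrix $\bar\Lambda$ commutes with translations, so it is diagonal with entries $2N_0\lambda_k$ for an allocation $\lambda$. Lemma~\ref{lem:gaussian} gives
\[
\E\loss{X_\lambda}/\sqrt{2N_0}\le112\,\E\loss{\xi}=112\,\E\loss{X}.
\]
Thus $\Gamma(J)\le C\sqrt{N_0}\,G(s,N_0)$. Since $N_0s^2\log s\asymp J^{2\beta+3d}\log J$ is eventually at most $N$, Proposition~\ref{prop:lower} completes the proof.
\end{proof}

Appendix~\ref{app:fourier} evaluates $\Gamma$ to obtain the following rates.

\begin{theorem}[Critical rates]
\label{thm:critical}
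Fix $d\ge1$, $\beta\ge0$, and $R>1$, and let $\cP=\mathcal F_\beta(R)$.
\begin{enumerate}
\item[(i)] If $\cH$ is the unit ball of $B^d_{v,q}(\T^d)$, with $1\le v,q\le\infty$, then
\[
\BB(N)\asymp\NI(N)\asymp\frac1{\sqrt N}
\begin{cases}
(\log N)^{3/2-1/q},&v>1,\\
(\log N)^{2-1/q},&v=1.
\end{cases}
\]
\item[(ii)] If $\cH$ consists of the indicators of $[0,x_1]\times\cdots\times[0,x_d]$, $x\in[0,1]^d$, then
\[
\BB(N)\asymp\NI(N)\asymp\frac{(\log N)^{d+1/2}}{\sqrt N}.
\]
\end{enumerate}
\end{theorem}

The case $v=2$ recovers the expected-loss rates of \citet{LCH}. Part (i) shows that the integrability of the queries affects the rate only at $v=1$. Part (ii) is the rate for the whole CDF in Kolmogorov distance.

\section{Discussion}

On convex density classes bounded in $L^p$, the possible gain from interaction is controlled by the distance of the rate from $N^{-1/2}$. The gain is a constant at parametric and critical rates. Below these rates, interaction can divide the deficit in the exponent by $1+r$ and by no more. Two rounds already achieve this.

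Three questions remain open. The general release comes from a minimax argument, and we give no efficient way to find it outside the Fourier setting. At polynomial rates, Theorem~\ref{thm:main} brackets the blackboard risk of a given problem but does not determine it. Finally, the extremal examples use the asymmetry of nonnegative weights, and we do not know the sharp comparison exponent for Sobolev balls.

\appendix

\section{Proofs for the upper bound}
\label{app:upper}

\subsection{Approximation by sampled directions}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Here $r=p'$. Put $\eta=2Bk^{-1/r}$ and $b=\eta\sqrt k$. Split each sampled function as $u=v+w$, where $v=u\mathbf 1_{|u|\le\tau}$ and $\tau=2Bk^{1/p}$. Then
\[
\|v\|_2^2\le\tau^{2-p}(2B)^p=b^2,\qquad
\|w\|_1\le\tau^{1-p}(2B)^p=\eta.
\]
Let $V=(v_1,\ldots,v_k)$ and $W=(w_1,\ldots,w_k)$. On $L^2(\mu)$, put $S=(VV^*+b^2I)^{-1}$. The singular value decomposition gives the operator norm bounds
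\begin{equation}
\|V^*S\|\le1/(2b),\qquad \|b^2S\|\le1,\qquad \|V^*SV\|\le1.
\label{eq:resolvent}
\end{equation}
Set $c_j=V^*Sv_j'$. Then $|c_j|\le1/2$, and
\[
u_j'-Uc_j=w_j'+y_j,\qquad y_j=b^2Sv_j'-Wc_j.
\]

Define
\[
\Delta=\sup_{\|\psi\|_2\le1}\frac1k\sum_{j=1}^k\big(|\langle\psi,v_j'\rangle|-|\langle\psi,v_j\rangle|\big)\ge0.
\]
With independent random signs $\epsilon_j$, symmetrization and the Rademacher contraction inequality give $\E\Delta\le2\E\|k^{-1}\sum_j\epsilon_jv_j\|_2\le2\eta$. By Cauchy--Schwarz, every $\psi\in L^2$ satisfies
\begin{equation}
\frac1k\sum_j|\langle\psi,v_j'\rangle|\le k^{-1/2}|V^*\psi|+\Delta\|\psi\|_2.
\label{eq:transfer}
\end{equation}

Fix the samples and any design $t$, and put $\phi=\langle g,t\rangle$. For every integrable $y$ we have $|Ty|=\sqrt{\pi/2}\,\E_g|\int\phi y\,d\mu|$. Writing $W^*\phi=(\int\phi w_i\,d\mu)_i$, we also have
\[
\E_g\|\phi\|_2\le1,\qquad
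\E_g|W^*\phi|\le\Big(\sum_i|Tw_i|^2\Big)^{1/2}\le b.
\]
Now $\int\phi y_j\,d\mu=\langle\psi,v_j'\rangle$ for $\psi=b^2S\phi-SVW^*\phi$, which does not depend on $j$. By \eqref{eq:resolvent}, $\E_g|V^*\psi|\le3b/2$ and $\E_g\|\psi\|_2\le3/2$. Thus \eqref{eq:transfer} and $|Tw_j'|\le\eta$ give
\[
\frac1k\sum_j|T(u_j'-Uc_j)|\le\eta+\frac32\sqrt{\frac\pi2}\,(\eta+\Delta)\le3\eta+2\Delta.
\]
The right side does not depend on $t$ and has expectation at most $7\eta$.
\end{proof}

\subsection{Compactness and the minimax step}

For $1<p\le2$, the set $\cP$ is closed, bounded, and convex in the separable reflexive space $L^p$. It is therefore compact and metrizable in the weak topology. The loss is continuous in this topology. To see this, let $f_j\to f$ weakly. Every subsequence has a further subsequence that is Cauchy for the loss, by total boundedness. Along it, weak lower semicontinuity gives $\loss{f_j-f}\le\liminf_l\loss{f_j-f_l}$, which tends to zero.

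Consequently $\gamma_N(U,t)$ is continuous in $U$. It is also continuous in $t$ for the $L^r$ norm. Taking the first suitable member of a countable dense family of designs makes the choice of $t$ in Proposition~\ref{prop:upper} measurable. The auxiliary design $t'$ needs no measurable selection, because it is eliminated by the supremum in Lemma~\ref{lem:sample}.

For each procedure in that proof, the loss is bounded. Given the public directions, the probability of each bit string is a product of bounded linear functionals of $f$. The risk function is therefore continuous on $\cP$, by dominated convergence. Suppose that the convex hull of these risk functions missed the open convex set $\{F\in C(\cP):\max F<(C+1)\gamma\}$. Hahn--Banach separation and the Riesz theorem would give a prior under which every procedure has Bayes risk at least $(C+1)\gamma$. This contradicts the Bayes bound, and proves that the required finite mixture exists.

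\section{Transcript divergence and Gaussian comparison}
\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Run the protocol on independent observations with law $\mu$, and let $\nu$ be the transcript law. The posterior of the observations is a product measure, because each message multiplies only the factor of its speaker; see also \citet[Appendix~C]{LCH}. Integrating the privacy constraint over the other users shows that factor $i$ has a $\mu$-density $q_i(z,\cdot)$ with values in $[e^{-\varepsilon},e^\varepsilon]$. By Bayes' formula, independent observations with densities $f_1,\ldots,f_n$ produce a transcript with $\nu$-density
\begin{equation}
\prod_{i=1}^n\langle q_i(z,\cdot),f_i\rangle.
\label{eq:product}
\end{equation}

Put $\tau_i^f(z,x)=q_i(z,x)/\langle q_i(z,\cdot),f\rangle-1$. Then $|\tau_i^f|\le e^{2\varepsilon}-1\le7\varepsilon$. The variables
\[
\delta_i=\int\tau_i^f(Z,x)(f'-f)(x)\,d\mu(x)
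=\frac{\langle q_i(Z,\cdot),f'\rangle}{\langle q_i(Z,\cdot),f\rangle}-1
\]
satisfy $1+\delta_i\ge e^{-2}$. They have mean zero under $Q_f$, because \eqref{eq:product} integrates to one when only user $i$ has density $f'$. Since $\delta-\log(1+\delta)\le\delta^2/(1+\delta)$,
\[
\KL(Q_f\|Q_{f'})=\sum_i\E_f\big[\delta_i-\log(1+\delta_i)\big]\le e^2\sum_i\E_f\delta_i^2.\qedhere
\]
\end{proof}

The next proof combines a dyadic form of the least-squares area identity used by \citet{Zadik26} and \citet{PZ26} with chaining of mutual information \citep{AAV18}.

\begin{proof}[Proof of Lemma~\ref{lem:gaussian}]
Assume $\E\|\xi\|<\infty$. Let $F$ be a finite symmetric subset of the dual unit ball, with $\delta=\max_{v\in F}|v|>0$. It suffices to bound $w=\E\max_{v\in F}\langle g,v\rangle$. Note that $\delta\le\sqrt{\pi/2}\,w$.

Let $V=V(g)$ attain the maximum, and let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$, independent of $g$. Put $\lambda_k=2^k/(40\delta)$ and $W_0=0$. For $k\ge1$, let $W_k$ be a nearest point of $F$ to $V+\xi_k/\lambda_k$, with a fixed rule for ties. Write
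\[
d_k^2=\E|W_k-V|^2,\qquad S=\sum_{k\ge0}\lambda_kd_k^2,\qquad I_k=I(g;W_1,\ldots,W_k).
\]

First we bound $S$. For fixed $v\in F$ and $x\in\R^s$, the function
\[
\Psi(\lambda)=\max_{y\in F}\big\{\langle x,y-v\rangle-\lambda|y-v|^2/2\big\}
\]
lies in $[0,2\|x\|]$. Its maximizers are the points of $F$ nearest to $v+x/\lambda$. A maximizer $y_k$ at $\lambda_k$ satisfies $\lambda_k|y_k-v|^2/4\le\Psi(\lambda_{k-1})-\Psi(\lambda_k)$. Sum over $k$ and take expectations. Since every pair $(V,\xi_k)$ has the same law,
\begin{equation}
S\le\lambda_0\delta^2+8\E\|\xi\|.
\label{eq:area}
\end{equation}
In particular, $W_k\to V$ in $L^2$.

Next we bound the information. Given $W_1,\ldots,W_{k-1}$, the point $W_k$ is a function of $\lambda_k(V-W_{k-1})+\xi_k$. Mutual information is at most the average divergence to any fixed measure. The hypothesis and the chain rule therefore give $I_k-I_{k-1}\le\eta_0+\lambda_k^2d_{k-1}^2$. Hence
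\begin{equation}
\sum_{k\ge1}\frac{I_k}{\lambda_k}
=2\sum_{k\ge1}\frac{I_k-I_{k-1}}{\lambda_k}\le\frac{2\eta_0}{\lambda_0}+4S.
\label{eq:information}
\end{equation}

Finally, put $m_k=\E[g\mid W_1,\ldots,W_k]$. A law with mean $m$ has divergence at least $|m|^2/2$ from the standard Gaussian, so $\E|m_k|^2\le2I_k$. Therefore
\[
w=\sum_{k\ge1}\E\langle m_k,W_k-W_{k-1}\rangle
\le\sum_{k\ge1}\sqrt{2I_k}\,(d_k+d_{k-1})
\le\sum_{k\ge1}\Big(\frac{I_k}{\lambda_k}+\lambda_k(d_k^2+d_{k-1}^2)\Big).
\]
By \eqref{eq:information} and \eqref{eq:area}, this is at most
\[
2\eta_0/\lambda_0+7S\le\tfrac38\delta+56\E\|\xi\|\le\tfrac12w+56\E\|\xi\|.\qedhere
\]
\end{proof}

\section{Proofs of the critical rates}
\label{app:fourier}

Constants in this appendix may depend on $d,v,q,R$.

\subsection{A lower bound for random Fourier series}

Let $m$ be a Fourier multiplier with $m_{-k}=\overline{m_k}$, nonzero on a nonempty symmetric set $E\subset\mathcal K_J$. For an allocation $\lambda$, put $S=\sum_E|m_k|$ and $b=\sum_E\lambda_k$. We claim that
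\begin{equation}
\E\|mX_\lambda\|_1\ge\frac{cS}{\sqrt b},\qquad
\E\|mX_\lambda\|_\infty\ge\frac{cS}{\sqrt b}\Big(\log_+\frac S{8\max_E|m_k|}\Big)^{1/2}.
\label{eq:series}
\end{equation}
Delete the frequencies outside $E$, and increase $\lambda_k$ to $\lambda_k'=\lambda_k+b|m_k|/S$. Both operations decrease expected norms. The resulting stationary Gaussian field has spectral weights $\sigma_k^2=|m_k|^2/\lambda_k'\le S|m_k|/b$. By Cauchy--Schwarz, its variance is $\sigma^2=\sum_E\sigma_k^2\ge S^2/(2b)$. This proves the first bound.

By Parseval's identity, its correlation function $\rho$ satisfies $\int\rho^2=\sum_E\sigma_k^4/\sigma^4\le2\max_E|m_k|/S$. The set $\{\rho>1/2\}$ thus has measure at most $8\max_E|m_k|/S$. Greedy selection gives at least $S/(8\max_E|m_k|)$ points with pairwise correlations at most $1/2$. Sudakov's inequality proves the second bound.

\subsection{Besov queries}

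Let $(\Delta_\ell)$ be a smooth Littlewood--Paley resolution with real even symbols, and let $v',q'$ be the conjugate indices. Besov duality gives
\[
\loss{u}\asymp\big\|\big(2^{-d\ell}\|\Delta_\ell u\|_{v'}\big)_{\ell\ge0}\big\|_{\ell_{q'}}.
\]
One direction follows from H\"older's inequality and bounded overlap. The other follows by testing against finite sums $\sum_\ell\Delta_\ell h_\ell$, since the blocks are uniformly bounded on $L^v$. Both arguments include the endpoints. The bound $\|\Delta_\ell u\|_\infty\lesssim2^{d\ell/2}\|u\|_2$ gives $\loss{f-S_Jf}\lesssim J^{-d/2}$.

Put $K=\log_2J$ and $Z_\ell=2^{-d\ell}\|\Delta_\ell X_\lambda\|_{v'}$. For $K/2\le\ell\le K-C$, let $E_\ell$ be the set where the symbol of $\Delta_\ell$ exceeds a small fixed constant. These sets have size of order $2^{d\ell}$ and bounded overlap. For any allocation, a fixed fraction of them therefore have budget $O(1/K)$. At each such level, \eqref{eq:series} applies with $S\asymp1$ and $\max|m_k|\lesssim2^{-d\ell}$. It gives $\E Z_\ell\gtrsim\sqrt K$, and $\E Z_\ell\gtrsim K$ when $v'=\infty$. Jensen's inequality yields
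\begin{equation}
\Gamma(J)\gtrsim K^{1/q'+1/2}\quad(v>1),\qquad
\Gamma(J)\gtrsim K^{1/q'+1}\quad(v=1).
\label{eq:besov}
\end{equation}

For the reverse bounds, take $\lambda_k\asymp|k|^{-d}/K$. Only $O(K)$ blocks are nonzero, and each field $2^{-d\ell}\Delta_\ell X_\lambda$ has variance $O(K)$. If $2\le v'<\infty$, then $\E Z_\ell\lesssim\sqrt K$. As a linear map of $g$, this field has norm $O(\sqrt K2^{-d\ell/2})$ into $L^2$ and $O(\sqrt K)$ into $L^\infty$. Hence $Z_\ell$ is Lipschitz in $g$ with constant $O(\sqrt K2^{-d\ell/v'})$. By the Gaussian Poincar\'e inequality, the standard deviations of the $Z_\ell$ sum to $O(\sqrt K)$. Thus $\E\max_\ell Z_\ell\lesssim\sqrt K$. The case $v'<2$ follows from $v'=2$.

If $v'=\infty$, Bernstein's inequality reduces all suprema, up to a constant, to a grid of $O(J^d)$ points. The Gaussian maximal inequality then gives $\E\max_\ell Z_\ell\lesssim K$. Multiplying these bounds by $K^{1/q'}$ matches \eqref{eq:besov}. Proposition~\ref{prop:fourier} with $J=\lceil N\rceil$ proves Theorem~\ref{thm:critical}(i).

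\subsection{Kolmogorov distance}

By inclusion-exclusion, the Kolmogorov loss is equivalent within a factor $4^d$ to the supremum over products of arcs. The latter loss is translation invariant, and we use it. The Fourier coefficients of the indicator of such a box are bounded by $w_k=\prod_i\max\{1,|k_i|\}^{-1}$. Cauchy--Schwarz gives $\loss{f-S_Jf}\lesssim J^{-1/2}$.

For the lower bound, retain only $E=\{k:\sqrt J\le|k_i|\le J\text{ for all }i\}$, which decreases the expected loss. Let $m_k=\prod_i(2\pi\mathrm ik_i)^{-1}$ on $E$, and zero elsewhere. If $u$ has spectrum in $E$, then $mu(x)$ is the average over $y\in[0,1]^d$ of the oriented integral of $u$ over the box with corners $y$ and $x$. Hence $\|mu\|_\infty\le\loss{u}$. Here $S\asymp(\log J)^d$ and $\max_E|m_k|\le J^{-1/2}$, so \eqref{eq:series} gives $\Gamma(J)\gtrsim(\log J)^{d+1/2}$.

For the upper bound, take $\lambda_k\asymp w_k/(\log J)^d$. The process $x\mapsto\int_{[0,x]}X_\lambda$ has variance at most $\sum_kw_k^2/\lambda_k\lesssim(\log J)^{2d}$. Its Lipschitz constant is at most $d\|X_\lambda\|_\infty$, whose expectation is bounded by a fixed power of $J$. A grid of polynomial size and the Gaussian maximal inequality give $\Gamma(J)\lesssim(\log J)^{d+1/2}$. Proposition~\ref{prop:fourier} with $J=\lceil N\rceil$ proves Theorem~\ref{thm:critical}(ii).

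\end{document}
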